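\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\epsilon}
\newcommand{\cI}{{\cal I}}
\newcommand{\cG}{{\cal G}}

\begin{document}

\title{Conflict and Complexity in Games: \\ Every Nonzero Harmonic Component Is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite game splits into a \emph{potential}, a \emph{harmonic} and a \emph{nonstrategic} component. When the harmonic component vanishes, an equilibrium can be read off the payoff table. We show that no other value of the harmonic component makes equilibria easy to find. Prescribe, in any efficiently computable way, a nonzero two-player harmonic component for each number of strategies. Then finding a Nash equilibrium of a game with the prescribed component is PPAD-complete, even at inverse-polynomial accuracy. In this sense potential games form a maximal tractable linear space of games.

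In particular, the problem is PPAD-complete for bimatrix games in which the players receive the same payoff in every cell but one. For games with many players, we show that one matching pennies interaction between two players with two strategies each makes network coordination games PPAD-complete, and raises the query complexity of identical interest games from polynomial to exponential. The proofs rest on a hard fixed point problem whose vector field is a gradient in all coordinates but one.
\end{abstract}

\section{Introduction}

Candogan, Menache, Ozdaglar and Parrilo \cite{CMOP} showed that the space of finite games is a direct sum ${\cal P}\oplus{\cal H}\oplus{\cal N}$ of potential, harmonic and nonstrategic subspaces. The potential games of Monderer and Shapley \cite{MS} are the games whose harmonic component is zero, so this component records all the conflict in a game. A main purpose of the decomposition is to carry the good behavior of potential games over to games with little conflict. When the harmonic component is small in norm, projection onto the potential games yields an approximate equilibrium, with an error proportional to that norm.

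This leaves open whether the \emph{structure} of the harmonic component can be exploited. The conflict might be confined to a few strategies, have low rank, or be known in advance, and one would expect such games to be easier than general ones. For games close to zero-sum this expectation is correct. A bimatrix game $(A,B)$ can be solved in polynomial time if $A+B$ has rank one \cite{AGMSS}, and there is a fully polynomial approximation scheme (FPTAS) for every fixed rank \cite{KT}. We show that nothing of the kind holds around potential games.

Our main result is a dichotomy (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). Consider the bimatrix games with a prescribed harmonic component $H$.
\begin{center}
\emph{If $H=0$, an exact equilibrium can be found in polynomial time.\\
For every other $H$, the problem is PPAD-complete, even at inverse-polynomial accuracy.}
\end{center}
The reduction takes $H$ as an input, and assumes only that it is nonzero and that the players have enough strategies. Hence enlarging the space of potential games by one dimension, in any direction, makes it as hard as the space of all games.

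The most extreme case deserves a separate statement. Finding an approximate equilibrium is PPAD-complete when \emph{$A$ and $B$ differ in exactly one entry} (Theorem~\ref{thm:cell}). This strengthens the theorem of Chen, Deng and Teng \cite{CDT} as far as the number of differing entries allows, since for $A=B$ a largest entry is an equilibrium. The next example shows how one entry can affect a whole game.

\begin{example}[One cell of conflict]\label{ex:cycle}
The players of the following game disagree only in the upper right cell.
\[
\begin{array}{|c|c|c|}
\hline
11,\,11 & 0,\,0 & {\bf 16,\,10}\\ \hline
12,\,12 & 13,\,13 & 0,\,0\\ \hline
0,\,0 & 14,\,14 & 15,\,15\\ \hline
\end{array}
\]
Best responses climb the staircase from $11$ to $15$, and the exceptional cell joins its top to its bottom. As a result, every equilibrium uses all six strategies. In Section~\ref{se:cycle} we show that one cell can drive a cycle of any odd size in the same way.
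\end{example}

Our second set of results concerns games with many players. Start from an identical interest game and add one matching pennies interaction between two players with two strategies each. For polymatrix games, finding an equilibrium to inverse-polynomial accuracy becomes PPAD-complete (Theorem~\ref{thm:poly}). For games given by a payoff oracle, it requires exponentially many queries (Theorem~\ref{thm:query}). The latter bound is unconditional. Without the added interaction, improving moves solve both problems in polynomial time.

The usual reductions \cite{DGP,CDT} spend a separate conflict on each gate of a circuit, and a large zero-sum game on forcing the two players to randomize. We have one conflict and must reuse it. We let a point travel along an exponentially long path, advancing one edge for each turn of a clock $c=(c_1,c_2)$ on the unit circle. No gradient field can keep a clock turning. However, the identity
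\begin{equation}\label{eq:motor}
(-c_2,\,c_1)=-\nabla(c_1c_2)+(0,\,2c_1)
\end{equation}
shows that a force on one coordinate can. We then show that the same conflict can also force the players to randomize. Finally, a game with six kinds of strategies amplifies one four-cycle of an arbitrary harmonic component until the rest of that component is negligible.

\paragraph{Related literature}
\begin{itemize}
\item The decomposition of \cite{CMOP} has been used to study near-potential games \cite{COP}, and was extended to weighted versions in \cite{APSV}. Optimistic learning converges in harmonic games \cite{LMPPP,Laz}, and the relative size of the two components predicts convergence in experiments \cite{Bichler}. These works consider a component that is absent or small in norm. We prescribe the harmonic component itself.

\item PPAD-completeness of Nash equilibrium is due to \cite{DGP,CDT}. The closest line of work on restricted bimatrix games is the hierarchy by the rank of $A+B$ \cite{KT,AGMSS}. Mehta \cite{Mehta} showed that exact equilibria are PPAD-hard from rank three on, although the FPTAS persists. By our results, the hierarchy by the rank of $A-B$ is hard from rank one on, and has no FPTAS there unless PPAD can be solved in polynomial time.

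\item Cai and Daskalakis \cite{CD} proved PPAD-hardness for polymatrix games with coordination and zero-sum edges. Following the hardness of min-max optimization \cite{BC}, this was recently sharpened to two teams \cite{APSY,BCCH}, and an exponential query bound for min-max optimization was obtained in \cite{BCCHq}. The hard polymatrix games in these papers have a growing number of conflicting edges, while ours have one. A team facing a single player whose payoff is exactly opposed to its own admits an FPTAS \cite{AKPVM}. Theorem~\ref{thm:query} shows that a single player who almost agrees with the team is harder.

\item We borrow several techniques. A tube with forward flow in its core and backward flow near its surface goes back to Hirsch, Papadimitriou and Vavasis \cite{HPV}. What is new here is a tube whose field has the form $\nabla\Phi+C\,\nabla c_2$, called a Clebsch representation in fluid mechanics. Players who imitate each other on a grid appear in \cite{Bab,BR}. Simulating a circuit by squared residuals, which propagate its gradient backwards, is from \cite{FGHS}. That construction uses exponentially decreasing weights, which we avoid. Letting two players represent many is from \cite{DGP,CDT}, and our cycle game is modeled on Shapley's example \cite{Shapley}.
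\end{itemize}

\paragraph{Structure of the paper}
Section~\ref{se:background} fixes notation. Section~\ref{se:field} constructs the vector field, and Section~\ref{se:single} turns it into a game with many players. Section~\ref{se:bimatrix} reduces the number of players to two and the conflict to one cell. Section~\ref{se:arbitrary} proves the dichotomy, and Section~\ref{se:conclusions} lists open questions. Two technical lemmas are proved in the Appendix.

\section{Game-Theoretic Background}\label{se:background}

We first fix the computational setting, and then recall what we need about the decomposition.

\subsection{Preliminaries}

A finite game has players $m=1,\dots,M$, where player $m$ has $h_m$ strategies and utility $u^m$. We write $\|\cG\|$ for the largest absolute value of a payoff in a game $\cG$. A strategy is \emph{used} in a mixed profile if it has positive probability. The profile is an \emph{$\eps$-equilibrium} if each used strategy earns within $\eps$ of a best response. This is the well-supported notion. In a bimatrix game with payoffs in $[0,1]$, a profile where neither player can gain more than $\eps^2/8$ can be converted into an $\eps$-equilibrium in polynomial time \cite{CDT}. So our bimatrix results also hold for that weaker notion.

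An instance $\cI$ of \textsc{End-of-Line} consists of Boolean circuits $S,P:\{0,1\}^n\to\{0,1\}^n$ with $P(0)=0\neq S(0)$. A \emph{solution} is a vertex $v$ with $P(S(v))\ne v$, or a vertex $v\ne0$ with $S(P(v))\ne v$. This is the standard PPAD-complete problem. Finding an equilibrium of a bimatrix game, or an $\eps$-equilibrium of a polymatrix game, is in PPAD \cite{Pap,DFP}, so we only prove hardness.

A quantity is \emph{polynomially bounded} if it is at most a fixed polynomial in the size $|\cI|$. A game produced by a reduction \emph{encodes $\cI$ at accuracy $\eps$} if a solution of $\cI$ can be computed in polynomial time from each of its $\eps$-equilibria.

We write $|\cdot|$ for the Euclidean norm. All boxes have integer endpoints. A point $z$ of a box $X$ is \emph{$\eps$-stationary} for a vector field $F$ if
\[
F(z)\cdot(z'-z)\le\eps\qquad\mbox{for all } z'\in X.
\]
A $C^1$ function is \emph{$L$-regular} if its absolute value, the norm of its gradient, and the Lipschitz constant of its gradient are at most $L$. It is \emph{regular} if this holds with $L$ polynomially bounded.

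\subsection{Harmonic Components and Single Conflicts}

We use three facts from \cite{CMOP}. The space of games is ${\cal P}\oplus{\cal H}\oplus{\cal N}$. The potential games form ${\cal P}\oplus{\cal N}$. The subspace $\cal H$ consists of the games in which $\sum_m h_mu^m=0$ and each $u^m$ sums to zero over the strategies of player $m$. Thus two games have the same harmonic component exactly when their difference is a potential game.

By \cite{MS}, a bimatrix game $(A,B)$ is a potential game if and only if all \emph{circulations}
\[
\Delta_{ij}-\Delta_{ij'}-\Delta_{i'j}+\Delta_{i'j'}
\]
of the matrix $\Delta=A-B$ vanish. A game with more players is a potential game if and only if this holds for each pair of players and each pure profile of the others.

\begin{definition}[Single conflict]
A game has a \emph{single conflict} if two of its players choose bits $\lambda,s\in\{0,1\}$, the player who chooses $\lambda$ has utility $\phi+D\lambda s$ for a constant $D>0$, and all other players have the same utility $\phi$. It is a \emph{bipartite polymatrix} game if the players are divided into two sides, with $\lambda$ and $s$ on opposite sides, and $\phi$ is given as a sum of terms that each involve one player from each side.
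\end{definition}

The harmonic component of such a game pays $\pm\frac D2(\lambda-\frac12)(s-\frac12)$ to the two special players and zero to the others. Indeed, this matching pennies game lies in $\cal H$, and subtracting it leaves a potential game.

\section{Gradient Fields with One Exceptional Coordinate}\label{se:field}

In this section we reduce \textsc{End-of-Line} to finding a stationary point of a field $\nabla\Phi+Ce$, where $e$ is a coordinate vector. Section~\ref{se:tube} embeds the instance in a tube, and Section~\ref{se:stationary} defines and analyzes the field.

\subsection{The Tube}\label{se:tube}

A point $z=(x,y,c,t)$ consists of two registers $x,y$, a clock $c$ and a height $t$. It ranges over
\[
X=[-1,2]^n\times[-1,2]^n\times[-2,2]^2\times[0,2].
\]
We say that $z$ \emph{reveals a solution} if a vertex of $\{0,1\}^n$ nearest to $x$, or one nearest to $y$, solves $\cI$; ties are broken by a fixed rule.

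Let $Z(v)=1$ if $v=0$, and $Z(v)=0$ otherwise. We call $C^1$ maps $\tilde S,\tilde P,\tilde Z$ on $[-1,2]^n$ \emph{extensions} if they equal $S(v),P(v),Z(v)$ within $\ell_\infty$-distance $1/4$ of each vertex $v$. In this section any extensions will do.

Fix a $C^1$ piecewise quadratic function $\sigma$ with $0\le\sigma'\le1$ that equals $0$ on $(-\infty,-\frac34]$, equals $1$ on $[\frac34,\infty)$, and satisfies $\sigma(a)=\frac12+a$ for $|a|\le\frac14$. Put
\[
r(a)=\sigma(3a-\tfrac32),\qquad b(a)=(1-r(a))\,a^2+r(a)(1-a)^2 .
\]
The value $b(a)$ is at least the squared distance from $a$ to $\{0,1\}$. If that distance is at most $1/4$, then equality holds and $r(a)$ is the nearest bit. We apply $r$ to vectors coordinatewise. With $\tau=\sigma(c_1)$, $\chi=\sigma(2c_2)$ and $\rho=|c|^2-1$, define
\begin{align*}
Q_1&=\textstyle\sum_i b(x_i)+\big|y-r(x)-\tau(\tilde P(x)-r(x))\big|^2+\big(t-1+2\tau\tilde Z(x)\big)^2,\\
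Q_2&=\textstyle\sum_i b(y_i)+\big|x-r(y)-\tau(\tilde S(y)-r(y))\big|^2+(t-1)^2,\\
Q&=\chi Q_1+(1-\chi)Q_2+\rho^2 .
\end{align*}
The \emph{tube} is the set where $Q<1/100$.

To picture the set $Q=0$, turn the clock counterclockwise. On the lower half of the circle, $y$ holds a vertex $v$ while $x$ moves from $v$ to $S(v)$. On the upper half, $x$ holds $S(v)$ while $y$ catches up. The height is $1$, except at the start of the line, where the curve enters $X$ through the face $t=0$. Writing $p=(x,y,t)$, the two phases are described by
\[
\gamma^1_v(c_1)=\big(v,\ v+\tau(P(v)-v),\ 1-2\tau Z(v)\big),\qquad
\gamma^2_v(c_1)=\big(v+\tau(S(v)-v),\ v,\ 1\big).
\]

\begin{lemma}\label{lem:local}
Suppose that $z$ lies in the tube and does not reveal a solution. Then in a neighborhood of $z$,
\begin{equation}\label{eq:local}
Q=|p-\gamma(c_1)|^2+\rho^2 .
\end{equation}
Here $\gamma$ is some $\gamma^1_v$ if $c_2>3/8$, some $\gamma^2_v$ if $c_2<-3/8$, and a constant in $\{0,1\}^{2n}\times\{1\}$ if $|c_2|\le3/8$.
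\end{lemma}

\begin{proof}
If $Q_1<1/100$, then $x$ is within $1/10$ of a vertex $v$, and $Q_1=|p-\gamma_v^1|^2$ nearby. The same holds for $Q_2$, $y$ and $\gamma^2_v$. This settles the case $|c_2|>3/8$, in which $\chi$ is locally $0$ or $1$.

Let $|c_2|\le3/8$. Since $|c|^2>0.9$, we have $|c_1|>3/4$, so $\tau$ is locally constant and equals $0$ or $1$. At least one of $Q_1,Q_2$ is below $1/100$. It suffices to show that $p$ is within $1/10$ of a point $\gamma^1_v=\gamma^2_{v'}$, for then $Q_1=Q_2$ nearby.

If $\tau=0$, then $\gamma^1_v=\gamma^2_v=(v,v,1)$ for all $v$. Suppose that $\tau=1$ and $Q_1<1/100$. Then $p$ is near $(v,P(v),1-2Z(v))$, and $t\ge0$ forces $v\ne0$. As $v$ is not a solution, $S(P(v))=v$, and so $\gamma^1_v=\gamma^2_{P(v)}$. Suppose finally that $\tau=1$ and $Q_2<1/100$. Then $p$ is near $(S(v),v,1)$, and $P(S(v))=v$. We have $S(v)\neq0$, since otherwise $v=P(0)=0$ and $S(0)=0$. Hence $\gamma^2_v=\gamma^1_{S(v)}$.
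\end{proof}

\subsection{Stationary Points}\label{se:stationary}

Write $\xi=(x,y,c)$, and let $\xi_0=(0,0,(0,1))$ be the point at which the curve crosses the face $t=0$. Set $\eta=10^{-13}/n$ and $\eps_0=10^{-19}/n$, and define
\[
q=\max\{1-100Q,\,0\},\qquad m(q)=q^2(2q-1),\qquad R=-\frac{t}{100}-\eta|\xi-\xi_0|^2 .
\]
Thus $q$ is the depth of a point in the tube, and $\nabla R$ leads every point to the entrance of the tube. Let $e$ be the unit vector of the coordinate $c_2$. Our field is
\begin{equation}\label{eq:field}
F=\nabla\Phi+Ce,\qquad \Phi=10q^2-m(q)c_1c_2+R,\qquad C=2m(q)c_1 .
\end{equation}
Let $J$ be the vector whose clock part is $(-c_2,c_1)$ and whose other coordinates are zero. By \eqref{eq:motor},
\begin{equation}\label{eq:field2}
F=-100\kappa\nabla Q+m(q)J+\nabla R,\qquad \kappa=20q-m'(q)c_1c_2 .
\end{equation}
The first term attracts points to the curve. The second turns the clock forward where $q>1/2$ and backward where $0<q<1/2$. Both vanish outside the tube. In the tube we have $0.9<|c|^2<1.1$ and $|m'(q)|\le4q$, so $10q\le\kappa\le30q$.

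\begin{theorem}\label{thm:field}
Every $\eps_0$-stationary point of $F$ on $X$ reveals a solution.
\end{theorem}

\begin{proof}
Suppose that $z$ is $\eps_0$-stationary and does not reveal a solution. If $z$ is in the tube, then \eqref{eq:local} holds. In particular, $z$ is at distance at least $0.9$ from every face of $X$ other than $t=0$. We then use a tangential vector $V$ and a radial vector $U$, given by
\[
V_c=(-c_2,c_1),\quad V_p=-c_2\gamma'(c_1),\qquad
U_c=-\frac{\rho\,c}{2|c|^2},\quad U_p=\gamma(c_1)-p+U_{c_1}\gamma'(c_1).
\]
Direct differentiation gives $\nabla Q\cdot V=0$, $\nabla Q\cdot U=-2Q$ and $J\cdot U=0$. The entries of $\gamma'$ are at most $2$ in absolute value, so $|V|_\infty\le2.1$ and $|U|_\infty\le1$. Moreover $V_t\ge0$, because $V_t$ is $2c_2\sigma'(c_1)Z(v)$ if $c_2>3/8$, and is zero otherwise. Since $|\xi-\xi_0|_1\le9n$, we obtain from \eqref{eq:field2} that
\begin{equation}\label{eq:tests}
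m(q)|c|^2-0.03\le F\cdot V\le m(q)|c|^2+10^{-11},\qquad F\cdot U\ge20q(1-q)-0.02 .
\end{equation}
We distinguish three cases.

\medskip\noindent\emph{Case 1: $q\ge3/4$.}
Here $m(q)\ge9/32$, so $F\cdot V>0.2$. As $V_t\ge0$, the point $z+V/10$ is in $X$. This contradicts stationarity.

\medskip\noindent\emph{Case 2: $q<3/4$ and $t\ge1/100$.}
Suppose first that $q>0$. Then $z\pm V/300$ and $z\pm U/300$ are in $X$, so $|F\cdot V|$ and $|F\cdot U|$ are at most $300\eps_0$. The bound on $F\cdot U$ in \eqref{eq:tests} rules out $q\ge1/4$. For $q<1/4$ we have $m(q)\le-q^2/2$, and the upper bound on $F\cdot V$ gives $q<10^{-5}$. Since $|\partial Q/\partial t|\le0.2$, it follows that
\[
F_t\le600q-0.01\le-0.004 .
\]
If $q=0$, then $F_t=-0.01$. In both situations, moving $t$ to zero contradicts stationarity.

\medskip\noindent\emph{Case 3: $q<3/4$ and $t<1/100$.}
Let $W=(\xi_0-\xi,0)$, so that $z+W\in X$. We claim that
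\begin{equation}\label{eq:W}
F\cdot W\ge2\eta|W|^2 .
\end{equation}
This is an equality if $q=0$. If $q>0$, the last coordinate of $\gamma(c_1)$ lies in $(-0.1,0.11)$. By Lemma~\ref{lem:local}, this forces $\gamma=\gamma^1_0$, $c_2>3/8$ and $|c_1|<0.06$. So near $z$,
\begin{equation}\label{eq:entrance}
Q=|x|^2+|y|^2+(t+2c_1)^2+\rho^2 .
\end{equation}
Using $c_1^2+c_2(c_2-1)=(c_1^2+\rho c_2)/(1+c_2)$, we find
\[
-\nabla Q\cdot W=2|x|^2+2|y|^2+\big[(t+2c_1)^2+4c_1^2-t^2\big]+\frac{4\rho c_1^2+4\rho^2c_2}{1+c_2}.
\]
The fraction is at least $\rho^2-0.4c_1^2$. Hence $-\nabla Q\cdot W\ge Q-t^2\ge0.0024$. Also $|J\cdot W|=|c_1|<1$. The first two terms of \eqref{eq:field2} therefore contribute at least $2.4q-q^2\ge0$ to $F\cdot W$, which proves \eqref{eq:W}.

Stationarity and \eqref{eq:W} give $|W|\le10^{-3}$. At such a point \eqref{eq:entrance} holds by the definition of $Q$, and it yields $Q<1/400$. Thus $q>3/4$, a contradiction.
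\end{proof}

\section{Games with a Single Conflict}\label{se:single}

We now pass from vector fields to finite games. Section~\ref{se:discrete} shows that the exceptional coordinate costs only a single conflict. Section~\ref{se:pairwise} makes all interactions pairwise.

\subsection{From Fields to Games}\label{se:discrete}

We represent each real coordinate by two players who imitate each other. The next lemma, proved in the Appendix, describes their behavior.

\begin{lemma}\label{lem:imitate}
Let $L\ge1$ and $\delta\in(0,1)$, and let $Y\subseteq[-L,L]^d$ be a box with $d\le L$. Let $\Theta(a,b;\lambda,s)$ be $L$-regular in $(a,b)\in Y\times Y$ and affine in $(\lambda,s)\in[0,1]^2$. There are integers $K$, $N$ and $1/\eps$, bounded by a polynomial in $L/\delta$, with the following property. Suppose that each coordinate of $a$ and $b$ is a multiple of $1/N$ chosen by a separate player with utility $\Theta-\frac K2|a-b|^2$, and that $\lambda,s$ are chosen by two further players. In an $\eps$-equilibrium, let $z,\bar\lambda,\bar s$ be the means of $a,\lambda,s$. Then $|a-z|\le\delta$ with probability one, and $z$ is $\delta$-stationary for the gradient of $z'\mapsto\Theta(z',z';\bar\lambda,\bar s)$.
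\end{lemma}

\begin{lemma}\label{lem:game}
Let $L$ be a positive integer and $\eps_1\in(0,1)$. Let $\Psi$ and $C$ be $L$-regular functions on a box $Y\subseteq[-L,L]^d$ with $d\le L$. There are a game with $2d+4$ players and a single conflict, and an $\eps>0$, such that:
\begin{enumerate}
\item[(i)] The payoffs, the numbers of strategies and $1/\eps$ are bounded by a polynomial in $L/\eps_1$. Each payoff is computed from one value of $\Psi$ and one value of $C$.
\item[(ii)] In every $\eps$-equilibrium, the mean strategies of $d$ specified players form an $\eps_1$-stationary point of $\nabla\Psi+Ce_1$.
\end{enumerate}
If $\Psi=\sum_{i<j}f_{ij}(z_i,z_j)$ with each $f_{ij}$ $L$-regular, and $C$ depends on one coordinate, then the game can instead be taken to be a bipartite polymatrix game, computed from values of the $f_{ij}$ and $C$.
\end{lemma}

\begin{proof}
Add a coordinate $z_0\in[-L,L]$, whose purpose is to track $C$. Let $\hat\Psi(a,b)=\Psi(a)$ in general, and $\hat\Psi(a,b)=\sum f_{ij}(a_i,b_j)$ in the pairwise case. For a small $\theta\in(0,1)$, put $K_1=5L^2/\theta^2$, $D=8K_1L^2$ and
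\[
\Theta=\hat\Psi(a,b)+a_0b_1+K_1\Big(L(2\lambda-1)b_0-\frac{b_0^2}{2}\Big)+\theta s\,\big(C(a)-a_0\big).
\]
This function is regular with a bound polynomial in $L/\theta$. Apply Lemma~\ref{lem:imitate} with that bound and $\delta=\theta/(L+1)$, and decrease $\eps$ so that $\eps<\theta^2$. The common utility is
\[
\phi=\Theta-\frac K2|a-b|^2-\frac D2\lambda,
\]
and the player who chooses $\lambda$ receives $D\lambda s$ in addition. In the pairwise case the game is bipartite, with $a$ and $\lambda$ on one side and $b$ and $s$ on the other.

Consider an $\eps$-equilibrium, and let $(z_0,z)$ be the mean of $a$. Put $g=L(2\bar\lambda-1)-z_0$. Moving $z_0$ to $L(2\bar\lambda-1)$ in the stationarity condition gives $(z_1-\theta\bar s+K_1g)g\le\delta$. As $|g|\le2L$, we get $K_1g^2\le2L(L+1)+1\le5L^2$. That is,
\begin{equation}\label{eq:track}
|z_0-L(2\bar\lambda-1)|\le\theta .
\end{equation}
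The gain from $\lambda=1$ over $\lambda=0$ is $2K_1L\,\E b_0+D(\bar s-\frac12)$, and the first term is at most $D/4$ in absolute value. So $\bar s=1$ implies $\bar\lambda=1$, and $\bar s=0$ implies $\bar\lambda=0$. The gain from $s=1$ over $s=0$ is within $\theta^2$ of $\theta(C(z)-z_0)$.

If $C(z)-z_0>2\theta$, it follows that $\bar s=\bar\lambda=1$. Then \eqref{eq:track} gives $z_0\ge L-\theta\ge C(z)-\theta$, a contradiction. The case $C(z)-z_0<-2\theta$ is symmetric. Hence $|C(z)-z_0|\le2\theta$.

In the remaining coordinates, $z$ is $\delta$-stationary for $\nabla\Psi+z_0e_1+\theta\bar s\nabla C$. At $z$ this field is within $(L+2)\theta$ of $\nabla\Psi+Ce_1$. Since $Y$ has diameter at most $2L^2$, the choice $\theta=\eps_1/(7L^3)$ gives (ii).
\end{proof}

In an identical interest game with payoffs in $[0,1]$, at most $1/\eps$ improving moves lead to a pure $\eps$-equilibrium. One conflict destroys this guarantee for every algorithm.

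\begin{theorem}\label{thm:query}
There is a constant $k$ such that the following holds for infinitely many $M$. Consider $M$-player games with a single conflict, payoffs in $[0,1]$, and at most $M^k$ strategies per player. A randomized algorithm that finds an $M^{-k}$-equilibrium of each such game with probability at least $1/2$ must query the payoffs of $2^{\Omega(M)}$ pure profiles in the worst case.
\end{theorem}

\begin{proof}
Let $S$ and $P$ be given by an oracle that returns $(S(v),P(v))$. Fix a smooth $\beta:\R\to[0,1]$ that is $1$ on $[-\frac14,\frac14]$ and $0$ outside $(-\frac12,\frac12)$. Use the extension $\tilde S(x)=\sum_vS(v)\prod_i\beta(x_i-v_i)$, and likewise for $P$ and $Z$. At most one term is nonzero at any point. So $\Phi$ and $C$ are ${\rm poly}(n)$-regular, and can be evaluated with two oracle calls. Apply Lemma~\ref{lem:game} with $\eps_1=\eps_0$, and rescale all payoffs by one affine map. This gives a game with $M=4n+10$ players. By Theorem~\ref{thm:field}, each of its $M^{-k}$-equilibria yields two vertices, one of which is a solution.

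It remains to recall why finding a solution needs many calls. Let $T=\lfloor2^{n/3}\rfloor$, choose a uniformly random path $0=v_0,v_1,\dots,v_T$ of distinct vertices, and let $S$ and $P$ fix all other vertices. With $S(v_T)=v_T$, the only solution is $v_T$. Consider an algorithm that makes fewer than $T$ calls, including one at each output vertex. Until it hits a vertex of the path that it has not seen before, it knows an initial segment that grows by at most one vertex per call, and the rest of the path is uniform among the unseen vertices. Each call is such a hit with probability at most $T/(2^n-2T)$. So the algorithm calls $v_T$ with probability at most $T^2/(2^n-2T)$, which tends to zero.
\end{proof}

\subsection{Polymatrix Games}\label{se:pairwise}

To obtain pairwise interactions, we introduce a variable for each step in the computation of $\Phi$ and $C$. The circuits $S$ and $P$ may be deep, so errors must not grow from gate to gate. This is the content of property (ii) below. The proof is in the Appendix.

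\begin{lemma}\label{lem:program}
One can construct in polynomial time extensions $\tilde S,\tilde P,\tilde Z$, a polynomially bounded integer $L$, and a map $G:X\times\R^k\to\R^k$ with $2n+3+k\le L$, such that:
\begin{enumerate}
\item[(i)] Each $G_j(z,w)$ is a sum of univariate functions, one for each coordinate of $z$ and each of $w_1,\dots,w_{j-1}$. These functions are piecewise quadratic and $L$-regular, and their derivatives vanish outside $[-L,L]$.
\item[(ii)] The matrix $(I-\partial_wG(z,w))^{-1}$ has operator norm at most $L$ for all $z$ and $w$.
\item[(iii)] The solution $w^*(z)$ of $w=G(z,w)$ has two coordinates $w^*_\Phi=\Phi(z)$ and $w^*_C=C(z)$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:poly}
Given $\cI$, one can construct in polynomial time a bipartite polymatrix game with a single conflict that encodes $\cI$ at accuracy $\eps$, where the payoffs and $1/\eps$ are polynomially bounded. Hence finding equilibria of such games to inverse-polynomial accuracy is PPAD-complete.
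\end{theorem}

\begin{proof}
For $K\ge2$, define on $Y=X\times[-L^2-2,L^2+2]^k$ the function
\[
\Psi(z,w)=w_\Phi-\frac K2\,|w-G(z,w)|^2 .
\]
Expanding the squares shows that $\Psi$ is a sum of functions of two coordinates, and they are regular if $K$ is polynomially bounded. Let $(z,w)$ be $\eps_1$-stationary for $\nabla\Psi+w_Ce$, with $\eps_1<1$. We show that $z$ is $\eps_0$-stationary for $F$ when $K$ and $1/\eps_1$ are large enough polynomials. The theorem then follows from Lemma~\ref{lem:game} and Theorem~\ref{thm:field}. Below, $O(\cdot)$ hides factors polynomial in $L$ and independent of $K$ and $\eps_1$.

Note that $|G_j|\le L^2$. If $|w_j|\ge L^2+1$, then $G$ is locally independent of $w_j$. In that case $\partial\Psi/\partial w_j$ points toward the origin and has absolute value at least $K-1\ge1$, which contradicts stationarity. So each $w_j$ can be moved by one unit in both directions, and $|\nabla_w\Psi|\le\eps_1$. Writing $e_\Phi$ for the unit vector of $w_\Phi$, this says
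\[
K(w-G)=(I-\partial_wG)^{-T}e_\Phi+O(\eps_1).
\]
In particular $w-G=O(1/K)$. The triangular map $w\mapsto w-G(z,w)$ is a diffeomorphism of $\R^k$, and its inverse is $L$-Lipschitz by (ii). Therefore $w=w^*(z)+O(1/K)$, and $w_C=C(z)+O(1/K)$. Furthermore,
\[
\nabla_z\Psi=K(\partial_zG)^T(w-G)=(\partial_zG)^T(I-\partial_wG)^{-T}e_\Phi+O(\eps_1).
\]
The main term on the right is $O(1)$-Lipschitz in $w$ by (i) and (ii). At $w^*(z)$ it equals $\nabla\Phi(z)$, by implicit differentiation. Hence $\nabla_z\Psi+w_Ce=F(z)+O(\eps_1+1/K)$, as required.
\end{proof}

\section{Bimatrix Games}\label{se:bimatrix}

We next let two players represent the two sides of a polymatrix game. They must be forced to spread their probability over all the agents they represent. Section~\ref{se:cycle} achieves this with one cell of conflict. Section~\ref{se:cell} shows that the same cell can also produce the term $D\lambda s$.

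\subsection{The Cycle Game}\label{se:cycle}

Let $N\ge3$ be odd and $\theta=1/(16N^2)$. The \emph{cycle game} $(A^\circ,B^\circ)$ is the $N\times N$ version of Example~\ref{ex:cycle}. Both players receive $1+(2i-1)\theta$ in cell $(i,i)$, and $1+2i\theta$ in cell $(i+1,i)$ for $i<N$. In cell $(1,N)$ the row player receives $1+2N\theta$ and the column player receives $1$. All other payoffs are zero.

\begin{lemma}\label{lem:cycle}
The cycle game has the following properties.
\begin{enumerate}
\item[(i)] If $\eps<\theta/(4N)$, every $\eps$-equilibrium uses all strategies.
\item[(ii)] Let $T$ be $A^\circ$ or $(B^\circ)^T$. If $\one^Tv=0$ and $Tv=\mu\one+f$ for a scalar $\mu$, then $|v|_\infty\le2N|f|_\infty$.
\item[(iii)] There are unique probability vectors $x^\circ,y^\circ$ such that $(B^\circ)^Tx^\circ$ and $A^\circ y^\circ$ are multiples of $\one$. Their entries are at least $1/(2N)$.
\end{enumerate}
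\end{lemma}

\begin{proof}
(i) Give row $i$ the label $2i-1$ and column $j$ the label $2j$, and read labels modulo $2N$. Against strategy $k\in\{1,\dots,2N\}$, strategy $k+1$ earns $1+k\theta$, strategy $k-1$ earns $1+(k-1)\theta$, and the others earn zero. If some strategy is unused, there is a $k$ such that $k-2$ is unused and $k-1$ is used. Let $p$ be the probability of $k$. Then $k-1$ earns $(1+(k-1)\theta)p\le2p$. A best response earns at least $1/N$, so $p\ge1/(4N)$. But $k+1$ earns at least $\theta p>\eps$ more than $k-1$, a contradiction.

(ii) Write $T=I+\Sigma+E$, where $\Sigma$ is a cyclic shift and $\|E\|_\infty\le4N\theta$. Since $N$ is odd, $(I+\Sigma)^{-1}=\frac12\sum_{k=0}^{N-1}(-\Sigma)^k$, which has norm $N/2$. Summing the coordinates of $(I+\Sigma)v=\mu\one+f-Ev$ gives $|\mu|\le|f-Ev|_\infty$. Hence $|v|_\infty\le N|f-Ev|_\infty\le N|f|_\infty+\frac14|v|_\infty$.

(iii) By (ii), the square linear system $Ty=\mu\one$, $\one^Ty=1$ has a unique solution. Apply (ii) to $v=y-\one/N$ and $f=-E\one/N$. This gives $|v|_\infty\le8N\theta=1/(2N)$.
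\end{proof}

\subsection{One Cell of Conflict}\label{se:cell}

The equilibrium of the cycle game responds to a change in the row player's payoffs through $A^\circ$, and to a change in the column player's payoffs through $B^\circ$. We couple both $\lambda$ and $s$ to the cycle by identical interest terms. Since $A^\circ\ne B^\circ$, the cycle transmits different signals in the two directions. The difference is the conflict that we need.

\begin{theorem}\label{thm:cell}
Given $\cI$, one can construct in polynomial time a bimatrix game with payoffs in $[0,1]$, whose two matrices differ in exactly one entry, that encodes $\cI$ at an accuracy $\eps$ with $1/\eps$ polynomially bounded. Consequently, for every fixed $\gamma>0$, finding an $h^{-\gamma}$-equilibrium of an $h\times h$ game of this kind is PPAD-complete.
\end{theorem}

\begin{proof}
Start from the game of Theorem~\ref{thm:poly}, and call its players \emph{agents}. We also use $\lambda$ and $s$ as names for the two special agents, and put $\lambda$ on the row side. Add agents with one strategy so that each side has $N$ agents, $N\ge3$ is odd, and row agent $1$ and column agent $N$ have one strategy each. Write $\phi=\sum_{i,j}f_{ij}(p,q)$, where $p$ is the strategy of row agent $i$ and $q$ that of column agent $j$.

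Let $g=e_1-e_2$ and $g'=\frac{D}{2N\theta}(e_N-e_1)$. Both vectors sum to zero, and
\begin{equation}\label{eq:gap}
g^TA^\circ g'-g^TB^\circ g'=D .
\end{equation}
Put $\nu=g^TA^\circ g'$. Let $\alpha$ and $\beta$ be obtained from $A^\circ g'$ and $(B^\circ)^Tg$ by subtracting multiples of $\one$, so that $\alpha\cdot x^\circ=\beta\cdot y^\circ=0$.

The rows of the new game are the pairs $(i,p)$ and its columns are the pairs $(j,q)$. Let $\ell(i,p)$ equal $1/x^\circ_\lambda$ if $(i,p)=(\lambda,1)$, and zero otherwise. Let $\ell'(j,q)$ equal $1/y^\circ_s$ if $(j,q)=(s,1)$, and zero otherwise. For a large $K$, the row player's payoff is
\begin{equation}\label{eq:lawyer}
K^2A^\circ_{ij}+K\big[\ell(i,p)\beta_j+\alpha_i\ell'(j,q)\big]+\nu\,\ell(i,p)\ell'(j,q)+\frac{f_{ij}(p,q)}{x^\circ_iy^\circ_j}.
\end{equation}
The column player's payoff is the same expression with $B^\circ$ in place of $A^\circ$. The two matrices differ only where $(i,j)=(1,N)$, which is a single cell.

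Consider a $(1/K)$-equilibrium. Let $x_i$ and $y_j$ be the total probabilities of the agents, and let $\bar\ell,\bar\ell'\in[0,2N]$ be the means of $\ell,\ell'$. Here $O(\cdot)$ hides polynomially bounded factors independent of $K$.

\medskip\noindent\emph{First order.}
Row $(i,p)$ earns $K^2(A^\circ y)_i+O(K)$, and similarly for columns. So $(x,y)$ is an $O(1/K)$-equilibrium of the cycle game. For large $K$, Lemma~\ref{lem:cycle} shows that all agents have positive probability, that $x=x^\circ+O(1/K)$, and that $y=y^\circ+O(1/K)$. Assign to each agent the conditional distribution of its strategies. With expectations taken under these distributions, row $(i,p)$ and column $(j,q)$ earn
\begin{align}
&K^2(A^\circ y)_i+K\alpha_i\bar\ell'+\ell(i,p)\big[K\beta\cdot y+\nu\bar\ell'\big]+\frac1{x^\circ_i}\sum_j\E f_{ij}(p,\cdot)+O(1/K),\label{eq:row}\\
&K^2((B^\circ)^Tx)_j+K\beta_j\bar\ell+\ell'(j,q)\big[K\alpha\cdot x+\nu\bar\ell\,\big]+\frac1{y^\circ_j}\sum_i\E f_{ij}(\cdot,q)+O(1/K).\label{eq:col}
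\end{align}

\noindent\emph{Second order.}
Since $\beta\cdot y^\circ=0$, the bracket in \eqref{eq:row} is $O(1)$. Every agent has a used strategy, so $K^2(A^\circ y)_i+K\alpha_i\bar\ell'$ is independent of $i$ up to $O(1)$. Thus $A^\circ(y-y^\circ+\bar\ell'g'/K)$ is within $O(K^{-2})$ of a multiple of $\one$. Lemma~\ref{lem:cycle}(ii), and the same argument for columns, give
\[
y=y^\circ-\frac{\bar\ell'}{K}\,g'+O(K^{-2}),\qquad x=x^\circ-\frac{\bar\ell}{K}\,g+O(K^{-2}).
\]
We have $\alpha\cdot g=\nu$, and $\beta\cdot g'=\nu-D$ by \eqref{eq:gap}. So the bracket in \eqref{eq:col} is $O(1/K)$, whereas the bracket in \eqref{eq:row} is $D\bar\ell'+O(1/K)$. Also $\bar\ell'=\bar s+O(1/K)$, where $\bar s$ is the conditional probability that agent $s$ plays $1$.

\medskip\noindent\emph{Decoding.}
The first two terms of \eqref{eq:row} do not depend on $p$. Multiplied by $x_i^\circ$, the remaining terms are within $O(1/K)$ of the part of agent $i$'s utility that depends on its own strategy, including $D\lambda\bar s$ for agent $\lambda$. The same holds for \eqref{eq:col}, where agent $s$ receives no extra term. Hence the conditional distributions form an $O(1/K)$-equilibrium of the polymatrix game.

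Choose $K$ to be a large enough polynomial, and apply one increasing affine map to both matrices to bring them into $[0,1]$. For the last assertion, duplicate a row and a column that avoid the exceptional cell until the game is $h\times h$ with $h^{-\gamma}\le\eps$.
\end{proof}

\section{Arbitrary Harmonic Components}\label{se:arbitrary}

In this section the harmonic component is given to us, and we may choose only the rest of the game. The difficulty is that a typical harmonic component is far from zero on every subgame of more than logarithmic size. So we cannot place the game of Theorem~\ref{thm:cell} in a part of the table that is free of other conflicts. We instead control the conflict in just two rows and two columns, and arrange for them to carry almost all the probability. The hard game is played, at high stakes, on strategies that are used rarely.

\begin{lemma}\label{lem:select}
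Let $k,d$ be positive integers. Let $\Delta$ be a matrix with at least $k^2(2kd+1)+2$ rows and at least as many columns, whose largest circulation is $1$. In polynomial time one can add constants to the rows and columns of $\Delta$, and select rows $r_1,r_2$, columns $c_1,c_2$, and $d$ further ``light'' rows and $d$ further light columns, so that:
\begin{enumerate}
\item[(i)] All entries lie in $[-1,1]$, and row $r_1$ and column $c_2$ are zero.
\item[(ii)] $|\Delta_{r_2c_1}|\ge1/4$.
\item[(iii)] $|\Delta_{pc_1}|\le4/k$ for each light row $p$, and $|\Delta_{r_2q}|\le4/k$ for each light column $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding constants to rows and columns preserves circulations, and can make any one row and any one column vanish. Every entry is then a circulation, so it lies in $[-1,1]$. Do this once, split $[-1,1]$ into $k$ equal intervals, and color each cell by the interval of its entry.

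Fix rows $r,r'$ and columns $c,c'$ with circulation $1$, and let $m=2kd+1$. By the pigeonhole principle, there are $m$ other rows that share the same pair of colors in columns $c,c'$. Likewise there are $m$ other columns that share the same pair of colors in rows $r,r'$. Some color occurs at least $m^2/k>2md$ times in the resulting $m\times m$ submatrix. At most $md$ of its cells lie in rows containing at most $d$ of them, and the same holds for columns. So some cell $(r_1,c_2)$ of this color has $d$ further cells of the color in its column and $d$ in its row. These cells determine the light rows and the light columns.

Define $\Delta'_{ij}=\Delta_{ij}-\Delta_{ic_2}-\Delta_{r_1j}+\Delta_{r_1c_2}$. This matrix satisfies (i). One of its four entries in $\{r,r'\}\times\{c,c'\}$ has absolute value at least $1/4$, and we call that cell $(r_2,c_1)$. For a light row $p$,
\[
\Delta'_{pc_1}=(\Delta_{pc_1}-\Delta_{r_1c_1})-(\Delta_{pc_2}-\Delta_{r_1c_2}),
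\]
and each difference is between cells of the same color. The argument for light columns is the same.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
There are a constant $a$ and a polynomial-time algorithm with the following property. The input is an instance $\cI$ of \textsc{End-of-Line} and a nonzero two-player game $H\in{\cal H}$ with rational payoffs, in which each player has at least $|\cI|^a$ strategies. The output is a game $\cG$ on the same strategy sets, with harmonic component exactly $H$, that encodes $\cI$ at accuracy $|\cI|^{-a}\|\cG\|$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:cell}, $\cI$ is encoded at accuracy $\eps$ by a $d\times d$ game $(T+\alpha\beta^T,T)$. Here $d$ and $1/\eps$ are polynomially bounded, and the entries of $T,\alpha,\beta$ lie in $[-1,1]$. Let $1/\zeta$ be a large integer, to be fixed at the end. In this proof $O(\cdot)$ hides only absolute constants.

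\medskip\noindent\emph{Construction.}
Let $\Delta$ be the difference of the payoff matrices of $H$. Since $H$ is not a potential game, its largest circulation $\omega$ is positive. Replace $\Delta$ by the result of applying Lemma~\ref{lem:select} to $\Delta/\omega$ with $k=640\zeta^{-3}$. Exchanging the two players replaces $\Delta$ by $-\Delta^T$, and the conclusions of the lemma are preserved after relabeling. So we may assume that $\Delta_{r_2c_1}<0$. Choose $\mu\in(0,160]$ with $\mu\Delta_{r_2c_1}=-(40-2\zeta)$.

On the selected strategies, with $p$ and $q$ ranging over the light ones, define $B$ by
\[
\begin{array}{c|ccc}
 & c_1 & c_2 & q\\ \hline
r_1 & 0 & 20 & 25+\beta_q\\
r_2 & 40-\zeta & 20-\zeta & 35-\beta_q\\
p & 10+\alpha_p & 15-\alpha_p & -\zeta^{-2}+(10\alpha_p+2T_{pq})/\zeta
\end{array}
\]
Let $B$ be $-\zeta^{-3}$ in cells with one unselected strategy, and $-2\zeta^{-3}$ in cells with two. Put $A=B+\mu\Delta$, and output $\cG=\frac\omega\mu(A,B)$. The game $\cG-H$ has no nonzero circulation, so the harmonic component of $\cG$ is $H$.

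Consider a $\zeta^3$-equilibrium $(x,y)$ of $(A,B)$. Unselected strategies are dominated by $r_1$ or $c_2$ with a margin above $1$, so they are unused. On the selected strategies, $A$ agrees with the table with three exceptions. First, $A_{r_2c_1}=\zeta$. Second, the entries $(p,q)$ change by at most $160$. Third, the entries $(p,c_1)$ and $(r_2,q)$ change by at most $\zeta^3$. We discard the changes of the third kind, after which $(x,y)$ is a $3\zeta^3$-equilibrium. For small $\zeta$, the entries $(p,q)$ of both matrices lie in $[-2\zeta^{-2},-\zeta^{-2}/2]$, and all other selected entries lie in $[0,40]$.

\medskip\noindent\emph{All six kinds of strategies are used.}
In each line below, the second strategy earns at least $\zeta/8>3\zeta^3$ more than the first against the listed strategies. So if the first strategy is used, the opponent must use the remaining kind.
\[
\begin{array}{c|c|c|c}
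\mbox{strategy} & \mbox{is worse than} & \mbox{against} & \mbox{so its use requires}\\ \hline
\mbox{a light column} & c_1 & r_2,\ \mbox{light rows} & r_1\\
r_1 & r_2 & c_1,\ \mbox{light columns} & c_2\\
c_2 & \mbox{any light column} & r_1,\ r_2 & \mbox{a light row}\\
\mbox{a light row} & r_1 & c_2,\ \mbox{light columns} & c_1\\
c_1 & c_2 & r_1,\ \mbox{light rows} & r_2\\
r_2 & (1-\zeta/8)\,r_1+(\zeta/8)\,p & c_1,\ c_2 & \mbox{a light column}
\end{array}
\]
In the last line $p$ is any light row. The six implications form a cycle, so all six kinds are used.

\medskip\noindent\emph{The light strategies are rare.}
Let $x_1,x_2,y_1,y_2$ be the probabilities of $r_1,r_2,c_1,c_2$. Let $x_L,y_L>0$ be the total probabilities of the light rows and columns, and let $\bar x,\bar y$ be the conditional distributions on them. A light row earns at most $16-\zeta^{-2}y_L/2$, while $r_1$ earns at least $0$. As a light row is used, $y_L=O(\zeta^2)$. Similarly $x_L=O(\zeta^2)$.

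The rows $r_1,r_2$ earn the same amount up to $3\zeta^3$, and so do the columns $c_1,c_2$. This gives
\begin{equation}\label{eq:amplify}
y_1-y_2=\frac{y_L}{\zeta}\,(2\beta\cdot\bar y-10)+O(\zeta^2),\qquad x_1-x_2=O(\zeta^2).
\end{equation}
Hence $x_1,x_2,y_1,y_2$ all equal $\frac12+O(\zeta)$. A light row thus earns at least $12.5-2\zeta^{-2}y_L-O(\zeta)$, while the used row $r_1$ earns $10+O(\zeta)$. It follows that $y_L\ge\zeta^2$. In the same way, a light column earns at least $30-2\zeta^{-2}x_L-O(\zeta)$ and $c_2$ earns $20+O(\zeta)$, so $x_L\ge\zeta^2$.

\medskip\noindent\emph{Decoding.}
Up to a term independent of $p$, light row $p$ earns
\[
\alpha_p(y_1-y_2)+\frac{y_L}{\zeta}\big(10\alpha_p+2(T\bar y)_p\big)+O(y_L)
=\frac{2y_L}{\zeta}\big((T+\alpha\beta^T)\bar y\big)_p+O(\zeta^2),
\]
by \eqref{eq:amplify}. The term $O(y_L)$ contains all the uncontrolled entries of $\Delta$. Up to a term independent of $q$, light column $q$ earns
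\[
\beta_q(x_1-x_2)+\frac{2x_L}{\zeta}(T^T\bar x)_q=\frac{2x_L}{\zeta}(T^T\bar x)_q+O(\zeta^2).
\]
Since $x_L,y_L\ge\zeta^2$, the pair $(\bar x,\bar y)$ is an $O(\zeta)$-equilibrium of $(T+\alpha\beta^T,T)$. It is an $\eps$-equilibrium for a suitable $1/\zeta=O(1/\eps)$.

The construction needs $O(d\zeta^{-9})$ strategies per player. Since $\|(A,B)\|\le3\zeta^{-3}$, it works at accuracy $\zeta^6\|\cG\|/3$. Both requirements are met when $a$ is large enough.
\end{proof}

A potential of a potential game can be computed from its payoff table, and any maximizer is an equilibrium. Together with this observation, the next corollary gives the dichotomy stated in the introduction.

\begin{corollary}\label{cor:main}
Fix $\gamma>0$. For each $h\ge2$, let $H_h\in{\cal H}$ be a nonzero $h\times h$ game, computable in time polynomial in $h$. Then it is PPAD-complete to find an $h^{-\gamma}\|\cG\|$-equilibrium of a given $h\times h$ game $\cG$ with harmonic component $H_h$.

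The same holds for the games in any sequence of linear spaces that strictly contain the $h\times h$ potential games, provided that one non-potential member of each can be computed in time polynomial in $h$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to $H_h$ with $h=\lceil|\cI|^{a\max\{1,1/\gamma\}}\rceil$. For the second claim, let $H_h$ be the harmonic component of the non-potential member. The space contains every game with that component.
\end{proof}

Hardness extends to any number of players, as long as each has at least $|\cI|^a$ strategies. A nonzero $H\in{\cal H}$ restricts to a non-potential bimatrix game for some pair of players and some pure profile of the others. By Theorem~\ref{thm:main}, adding a suitable common payoff makes this bimatrix game encode $\cI$. We then give each other player a large bonus for playing its part of the profile. Both additions are potential games, so the harmonic component is still $H$, and every exact equilibrium yields a solution of $\cI$.

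\section{Conclusions}\label{se:conclusions}

For the worst-case complexity of equilibria, the only relevant feature of a harmonic component is whether it is zero. Its rank, its sparsity and its pattern do not matter, because the potential component can magnify a single four-cycle into an arbitrary problem in PPAD. This is consistent with the projection bound of \cite{CMOP}, which guarantees an accuracy comparable to the norm of the harmonic component. Our results show that no knowledge of that component leads to a fully polynomial scheme, unless PPAD can be solved in polynomial time. We leave three questions open.

\paragraph{Constant accuracy}
Our reductions lose polynomial factors in accuracy. We do not know whether bimatrix games with one cell of conflict, or with $A-B$ of bounded rank, can be solved in polynomial time for each fixed $\eps$.

\paragraph{Restricted potentials}
The potentials in our constructions are far from concave. For concave or supermodular potentials, a harmonic component of low rank may still be useful.

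\paragraph{Typical games}
The hard games are carefully tuned. It would be interesting to know what happens when the potential component is drawn at random, as in the experiments of \cite{Bichler}.

\appendix

\section{Additional Proofs}

We prove the two lemmas deferred from Section~\ref{se:single}.

\begin{proof}[Proof of Lemma~\ref{lem:imitate}]
Take $K\ge2L$ and fix an $\eps$-equilibrium. Let $U(\xi)$ be the expected utility that the player of $a_i$ would obtain from the real number $\xi$. On that player's interval, $U$ is $3KL$-Lipschitz and strongly concave with modulus $K/2$. Let $a_i^*$ be its maximizer. Some available strategy is within $1/N$ of $a_i^*$, so each used strategy $\xi$ satisfies
\[
\frac K4(\xi-a_i^*)^2\le U(a_i^*)-U(\xi)\le\eps+\frac{3KL}{N}.
\]
Define $b^*$ in the same way. For any $\omega>0$, we can thus choose $N$ and $1/\eps$ polynomial in $KL/\omega$ so that $(a,b)$ is within $\omega$ of $(a^*,b^*)$ with probability one.

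Fix $z'\in Y$, and add the optimality conditions $U'(a_i^*)(z_i'-a_i^*)\le0$ and their counterparts for $b^*$. Replacing $(a,b)$ by $(a^*,b^*)$ in the expectations causes an error of at most $\omega$ times a polynomial in $KL$. Choose $\omega\le1/K$ so that this error is at most $1/K$. The imitation terms combine into a square, and we obtain
\begin{equation}\label{eq:sum}
\nabla_a\Theta\cdot(z'-a^*)+\nabla_b\Theta\cdot(z'-b^*)+K|a^*-b^*|^2\le\frac1K,
\end{equation}
with gradients evaluated at $(a^*,b^*;\bar\lambda,\bar s)$. Taking $z'=b^*$ gives $K|a^*-b^*|^2\le L|a^*-b^*|+1/K$, and so $|a^*-b^*|\le2L/K$.

Hence $a^*$, $b^*$ and every realization of $a$ lie within $3L/K$ of $z=\E a$. Now drop the square from \eqref{eq:sum} and replace $a^*$ and $b^*$ by $z$. We find that $(\nabla_a\Theta+\nabla_b\Theta)(z,z;\bar\lambda,\bar s)\cdot(z'-z)$ is at most ${\rm poly}(L)/K$. A large enough $K$, polynomial in $L/\delta$, gives both claims.
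\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:program}]
We list the variables $w_j$ together with their defining expressions $G_j$, in three groups. The first group consists of $r(x_i)$ and $r(y_i)$.

The second group evaluates $P$ and $Z$ on $r(x)$, and $S$ on $r(y)$. Write these circuits with NAND gates, $g$ in total. Choose $C^1$ piecewise quadratic functions $\pi$ and $\psi$, with derivatives vanishing outside $[-2,2]$, such that
\[
\pi(0)=0,\quad\pi(1)=1,\quad0\le\pi'\le1,\qquad\psi(0)=0,\quad\psi(\pm1)=1,\quad|\psi'|\le1+1/g .
\]
For $\psi$, round off the corner of the absolute value on $[-1/g,1/g]$, rescale, and flatten the ends. Its derivative is then $O(g)$-Lipschitz. For a gate with input variables $\alpha,\beta$, introduce
\[
\delta:=\pi(\alpha)-\pi(\beta),\qquad o:=1-\tfrac12\big(\pi(\alpha)+\pi(\beta)-\psi(\delta)\big).
\]
If $\alpha$ and $\beta$ are bits, then $o$ is their NAND. So the outputs of the circuits are extensions $\tilde S,\tilde P,\tilde Z$.

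The third group evaluates the formulas for $Q$, $\Phi$ and $C$, using $m(q)=q^2(1-200Q)$. This takes a bounded number of layers, made of affine combinations and the univariate maps $\sigma$, $a\mapsto a^2$ and $a\mapsto\max\{1-100a,0\}^2$. Products are obtained from $4ab=(a+b)^2-(a-b)^2$. All values that occur for $z\in X$ are polynomially bounded, and we flatten each univariate map, including the linear ones, outside the range of those values. This gives (i) and (iii).

For (ii), fix arbitrary $z$ and $w$, and solve $(I-\partial_wG)v=f$ by forward substitution, where $|f|_\infty\le1$. On the first group, $v=f$. At a gate, eliminating $v_\delta$ gives
\[
v_o=-\frac{1-\psi'(\delta)}2\,\pi'(\alpha)v_\alpha-\frac{1+\psi'(\delta)}2\,\pi'(\beta)v_\beta+\frac{\psi'(\delta)}2f_\delta+f_o .
\]
Since $\frac12(|1-\psi'|+|1+\psi'|)=\max\{1,|\psi'|\}$, we have
\[
|v_o|\le(1+1/g)\max\{|v_\alpha|,|v_\beta|\}+2 .
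\]
By induction over the gates, $|v_o|\le3(2g+1)$, and therefore $v=O(g)$ on the whole second group. Each of the boundedly many remaining layers increases the bound by a polynomial factor. Enlarging $L$ gives (ii).
\end{proof}

\end{document}
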